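# The approximability of balanced edge partitioning

Claude

*Autonomous unpublished manuscript*

## Abstract

In balanced edge partitioning, the edges of a graph are divided among $k$ parts of equal capacity. The objective is the average replication factor, the number of parts met by an average vertex. Algorithms that ignore the structure of the graph achieve $O(\sqrt k)$. We ask how much better an efficient algorithm can do on graphs that have a good partition.

We give an $O(\sqrt k/\log k)$-approximation algorithm. We show that, under the Small-Set Expansion Hypothesis, approximation within $c\sqrt k/\log^{3/2}k$ is NP-hard. This determines the best approximation factor up to $\sqrt{\log k}$. Without the hypothesis, we prove NP-hardness within a fixed power of $k$. Both lower bounds hold when the optimal replication factor is at most $12$, and they persist when the algorithm may trade balance for replication.

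## 1 Introduction

We are given a simple graph $G=(V,E)$ with $n$ vertices, $m$ edges and no isolated vertices, and an integer $2\le k\le m$. A *partition* is a map $f:E\to[k]$.

**Definition 1 (Quality of a partition).** Let $E_x=f^{-1}(x)$, and let $V(E_x)$ be the set of endpoints of these edges. The *imbalance* and the *average replication factor* are
$$\operatorname{ib}(f)=\frac km\max_x|E_x|,\qquad \operatorname{arf}(f)=\frac1n\sum_x|V(E_x)|.$$
The partition is *balanced* if $|E_x|\le\lceil m/k\rceil$ for all $x$. The minimum of $\operatorname{arf}$ over balanced partitions is denoted by $\operatorname{OPT}(G,k)$.

Distributed graph systems such as PowerGraph and GraphX [2, 3] solve this problem when they place edges on machines. Imbalance then measures the load, and replication measures the communication.

Yakunin, Kupavskii, Sushin and Moiseev [1] proved that the worst-case replication factor is $\sqrt k(1+o(1))$ when $k$ grows slowly. Their algorithms use at most the degrees of the input graph. Since $\operatorname{OPT}\ge1$, such algorithms give an $O(\sqrt k)$-approximation. Many graphs have far better partitions, and heuristics such as [4, 5] try to find them. The last open question of [1] asks for the best approximation factor that an efficient algorithm can guarantee.

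### 1.1 Main results

We first show that the factor $\sqrt k$ can be improved.

**Theorem 2.** There is a randomized polynomial-time algorithm that, given $G$ and $k$, returns a balanced partition $f$ with
$$\mathbb E[\operatorname{arf}(f)]\le O\!\left(\frac{\sqrt k}{\log k}\right)\operatorname{OPT}(G,k).$$

Under a standard hypothesis, recalled in Subsection 1.3, very little further improvement is possible.

**Theorem 3.** Assume the Small-Set Expansion Hypothesis. There is $c>0$ such that, for every sufficiently large fixed $k$, it is NP-hard to distinguish between the following cases:

1. $\operatorname{OPT}(G,k)\le12$;
2. every partition $f$ satisfies $\operatorname{arf}(f)\cdot\operatorname{ib}(f)\ge c\sqrt k/\log^{3/2}k$.

The next theorem needs no hypothesis. In particular, it rules out every approximation factor that is polylogarithmic in $k$, unless P = NP.

**Theorem 4.** For every sufficiently large fixed $k$, it is NP-hard to distinguish between the following cases:

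1. $\operatorname{OPT}(G,k)\le12$;
2. every partition $f$ satisfies $\operatorname{arf}(f)\cdot\operatorname{ib}(f)\ge k^{1/2000}$.

Balanced partitions have imbalance at most $2$, so both theorems give hardness of approximating $\operatorname{OPT}$.

### 1.2 Notation

A *piece* is a set of edges. It is *small* if it has at most $\lceil m/k\rceil$ edges. The *cost* of a collection of pieces $E_x$ is $\sum_x|V(E_x)|$.

Densities, means and norms of functions refer to the uniform measure. The mean of $g$ is denoted by $\mu_g$. We write $\log$ for the binary logarithm.

### 1.3 Templates and mixing hypergraphs

Both lower bounds pass through the following object.

**Definition 5 (Template).** A *template* is a bipartite multigraph with sides $A,B$ in which vertices on the same side have the same positive degree. For $g:A\to[0,1]$ and $h:B\to[0,1]$, let $e(g,h)$ be the mean of $g(a)h(b)$ over the edges $ab$.

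A template is *$(k,M)$-splittable* if, after deleting at most a $2/k$ fraction of its edges, the rest can be divided into pieces so that:

- each piece has at most a $1/k$ fraction of all edges;
- each vertex of $B$ meets at most one piece;
- vertices of $A$ meet at most $3M$ pieces on average.

**Definition 6 (Mixing hypergraph).** A *$p$-hypergraph* on $X$ is a list of $p$-tuples $(x_s)_s$ of elements of $X$ such that each entry of a random tuple is uniform on $X$. It is *$(t,\varepsilon)$-mixing* if, for all distinct positions $s_1,\dots,s_t$ and all $g_i:X\to[0,1]$,
$$\Big|\mathbb E\prod_i g_i(x_{s_i})-\prod_i\mu_{g_i}\Big|\le\varepsilon .$$

**Hypothesis 7 (Small-Set Expansion [8]).** For every $\eta>0$ there is $\delta>0$ such that the following cases are NP-hard to distinguish for a regular graph:

- (YES) some vertex set of density $\delta$ is left by a random step with probability at most $\eta$;
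- (NO) every vertex set of density $\delta$ is left with probability at least $1-\eta$.

### 1.4 Structure of the paper

Section 2 states the intermediate results, and Section 3 discusses earlier work. Section 4 presents the algorithm. Section 5 proves the results on templates, and Section 6 constructs mixing hypergraphs. Section 7 deduces Theorems 2–4, and Section 8 lists open questions.

## 2 Our results

### 2.1 Upper bound

It is convenient to allow any number of small pieces. They can be packed into $k$ parts afterwards.

**Theorem 8.** Given $W=n\cdot\operatorname{OPT}(G,k)$, one can divide $E$ in randomized polynomial time into small pieces of expected cost $O(W\sqrt k/\log k)$.

**Proof idea.** A semidefinite program assigns vectors to the vertices. The endpoints of an edge that are replicated $r$ and $r'$ times get correlation about $\rho=1/\sqrt{rr'}$. If $\rho\le1/\log k$, a grid partition is already good enough. Otherwise, hashing the vectors gains a factor $k^{\Omega(\rho)}$.

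### 2.2 Lower bounds via templates

**Theorem 9.** Fix $k$ and $M$. A template $H$ can be transformed in polynomial time into a simple graph $G$ with the following properties.

1. If $H$ is $(k,M)$-splittable, then $\operatorname{OPT}(G,k)\le12$.
2. If $G$ has a partition with $\operatorname{arf}(f)\operatorname{ib}(f)=\Theta$, then there are functions $g,h$ on the sides of $H$ with
$$\mu_g\le 8M\Theta/k,\qquad \mu_h\le8\Theta/k,\qquad e(g,h)\ge1/(4k).$$

**Theorem 10.** Assume Hypothesis 7. For every sufficiently large $k$ there is $M=O(\log^3k)$ such that it is NP-hard to distinguish $(k,M)$-splittable templates from templates in which all $g,h$ satisfy
$$e(g,h)\le e^6\Big(\mu_g+\frac1k\Big)\Big(\mu_h+\frac1k\Big)+\frac1{8k}.$$

### 2.3 Hardness of mixing

**Theorem 11.** Let $t=21$, let $p\ge t$ be prime, and let $\varepsilon>0$. Given a $p$-hypergraph, it is NP-hard to distinguish between the following cases:

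1. some set of density at most $2p^{-2}$ contains at least a $p^{-(2t-1)}$ fraction of the tuples entirely;
2. the hypergraph is $(t,\varepsilon)$-mixing.

It is essential that $t$ does not grow with $p$. This is the source of the polynomial gap in Theorem 4.

**Proof idea.** In an ordinary local reduction, a small set can collect many tuples by concentrating on a few gadgets. We avoid this by encoding the whole proof with minors of a matrix of logarithmic order. Minors are affine along rank-one directions, and these directions can be chosen to generate an expander. A tuple then consists of $p$ far-apart positions whose honest values form a polynomial of bounded degree.

## 3 Related work

### 3.1 Edge partitioning

**Worst-case bounds.** Grid partitions [26] give replication factor $O(\sqrt k)$, and [1] found the sharp constant. Lemma 13 below is a rectangular version of the grid.

**Approximation.** Exact optimization is NP-hard [5, 6]. Bourse, Lelarge and Vojnovic [6] approximate the excess $\operatorname{arf}-1$ within $O(\Delta\sqrt{\log n\log k})$, where $\Delta$ is the maximum degree.

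Papp, Anegg and Yzelman [7] prove almost-polynomial hardness for partitioning hypergraphs of degree two, assuming the Exponential Time Hypothesis. Their objective also corresponds to the excess. Their result holds already for $k=2$, where $\operatorname{arf}\le2$.

For $\operatorname{arf}$ itself, we know of no earlier $o(\sqrt k)$-approximation on general graphs, and of no earlier super-constant lower bound.

### 3.2 Hardness and tools

**Small-set expansion.** Symmetrized tuples with erased coordinates are used in the reductions of Raghavendra, Steurer and Tulsiani [9]. Subsection 5.2 follows this approach. The new difficulty is that all edges must be covered, rather than a constant fraction.

Our algorithm uses locality-sensitive hashing [23] with random hyperplanes [22]. A similar logarithmic gain occurs for constraint satisfaction over large alphabets [24].

**Quasi-random PCPs.** Theorem 11 is a variant of the quasi-random PCP of Khot [10], whose reduction takes subexponential time; see also [11]. Recent preprints prove NP-hardness within every constant factor for Uniform Sparsest Cut [13] and Densest $k$-Subgraph [12]. We do not use these results. We need a gap that is polynomial in the density of the planted set, together with a cover of all edges.

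**Borrowed ideas.** Section 6 draws on the following work.

- The starting problem and its moment-matrix proof are due to Guruswami, Ren and Tang [15].
- The use of algebraic curves to obtain many functions that are affine along expanding directions comes from Mao [14].
- Lemma 18 adapts the self-correction argument of Rubinfeld and Sudan [16].
- Lemma 19 uses the degree-lowering method of Peluse and Prendiville [17, 18].
- The equations of Subsection 6.3 are a form of sum-check [27].

## 4 The algorithm

### 4.1 Packing and splitting

**Lemma 12.** A division of $E$ into small pieces of cost $C$ yields a balanced partition of cost at most $2C$.

*Proof.* List the edges piece by piece, and cut the list into segments of length $\lceil m/k\rceil$. There are at most $k$ segments, and each piece meets at most two of them. ∎

**Lemma 13.** Suppose that each of $m'$ edges has one endpoint in $A$ and the other in $B$. These edges can be divided in polynomial time into small pieces of cost
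$$O\Big(|A|+|B|+\sqrt{|A||B|\,km'/m}\Big).$$

*Proof.* Put $s=\lceil m/k\rceil$ and $j=\lceil m'/s\rceil$. Let
$$a=\min\big(j,\lceil\sqrt{j|A|/|B|}\rceil\big),\qquad b=\lceil j/a\rceil .$$
Sort the edges by their endpoint in $A$, and cut the list into at most $a$ groups of size at most $bs$. Sort each group by the endpoint in $B$, and cut it into at most $b$ small pieces.

The cost is at most $b(|A|+a)+a(|B|+b)$. The bound follows from $ab\le2j$ and $m'\le|A||B|$. ∎

### 4.2 Description

**Definition 14 (Hashing algorithm).**

**Input:** the graph $G$ and the numbers $k,W$.

**Output:** a division of $E$ into small pieces.

1. By semidefinite programming, find vectors $\psi_v$ and numbers $y_e\ge0$ such that all inner products are nonnegative and
$$1\le\|\psi_v\|^2\le k+1,\qquad \sum_v\|\psi_v\|^2\le2W,\qquad \sum_{u,v}\langle\psi_u,\psi_v\rangle\le\frac{2W^2}{\sqrt k},$$
$$\langle\psi_u,\psi_v\rangle\ge1-y_{uv}\quad(uv\in E),\qquad\sum_ey_e\le\frac{2m}{\sqrt k}.$$
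2. Apply Lemma 13 to the edges with $y_e>1/2$.
3. Let $V_i=\{v:2^i\le\|\psi_v\|^2<2^{i+1}\}$. For $i\le j$, let $E_{ij}$ be the set of remaining edges between $V_i$ and $V_j$. Put
$$\rho=\tfrac14 2^{-(i+j)/2},\qquad h=\lceil\tfrac1{10}\log k\rceil,\qquad \lambda=\rho h .$$
4. If $\lambda\le1$, apply Lemma 13 to $E_{ij}$.
5. If $\lambda>1$, make $K=\lceil\lambda2^he^{-\lambda/3}\rceil$ independent trials. Each trial divides the vertices into buckets using $h$ random hyperplanes. Assign each edge of $E_{ij}$ to a bucket containing both endpoints, if there is one. Apply Lemma 13 within each bucket, and once more to the unassigned edges.

### 4.3 Proof of Theorem 8

**Feasibility.** Take an optimal partition, and call a part *wide* if it meets more than $W/\sqrt k$ vertices. There are fewer than $\sqrt k$ wide parts, so they contain at most $2m/\sqrt k$ edges. Set $y_e=1$ on these edges and $y_e=0$ elsewhere.

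Take orthonormal vectors indexed by the vertices and the parts. Let $\psi_v$ be the sum of the vector of $v$ and the vectors of the non-wide parts meeting $v$. Then
$$\sum_{u,v}\langle\psi_u,\psi_v\rangle\le n+W^2/\sqrt k\le2W^2/\sqrt k,$$
because $\sqrt k\le n\le W$. The other constraints are immediate. Solving the program approximately affects only the constants below.

**Cost.** Step 2 handles at most $4m/\sqrt k$ edges, at cost $O(k^{1/4}W)$.

Put $n_i=|V_i|$, $w_i=2^in_i$ and $\kappa_{ij}=k|E_{ij}|/m$. Then $\sum_i w_i\le2W$ and $n_in_j=16\rho^2w_iw_j$. We claim that the expected cost of $E_{ij}$ is
$$O\Big(k^{1/3}W+\frac{\sqrt{w_iw_j\kappa_{ij}}}{\log k}\Big).\tag{1}$$
For $\lambda\le1$ this is Lemma 13. So assume $\lambda>1$, and note that $K=O(k^{1/10})$.

Two unit vectors with inner product $c\ge0$ lie on the same side of a random hyperplane with probability $\frac12+\frac1\pi\arcsin c$. This lies between $\frac12(1+c/2)$ and $\frac12(1+c)$.

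After normalization, the endpoints of an edge of $E_{ij}$ have inner product at least $\rho$. They share a bucket in one trial with probability at least $2^{-h}e^{\lambda/3}$. Hence the edge stays unassigned with probability at most $e^{-\lambda}$.

Let $N$ count the pairs in $V_i\times V_j$ that share a bucket, summed over the trials. At most $2hW^2/\sqrt k$ pairs have normalized inner product above $1/h$. Every other pair shares a bucket in one trial with probability at most $e2^{-h}$. Therefore
$$\mathbb E N=O\big(\lambda e^{-\lambda/3}n_in_j+k^{-2/5}W^2\log k\big).$$

By Lemma 13 and Cauchy–Schwarz, the buckets cost $O(Kn+\sqrt{N\kappa_{ij}})$. The unassigned edges cost $O(n+\sqrt{e^{-\lambda}n_in_j\kappa_{ij}})$ in expectation. Since $\rho=\lambda/h$ and $\lambda^{3/2}e^{-\lambda/6}$ is bounded, (1) follows.

There are $O(\log^2k)$ pairs $(i,j)$, and Cauchy–Schwarz gives $\sum_{i\le j}\sqrt{w_iw_j\kappa_{ij}}\le2W\sqrt k$. Summing (1) proves the theorem. ∎

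## 5 Lower bounds

### 5.1 A template induces a graph

Here we prove Theorem 9. Choose a prime $Q\ge16k^2$ that exceeds all edge multiplicities of $H$. Give parallel edges distinct numbers $c\in\mathbb F_Q$.

Replace each vertex of $A$ by copies indexed by $\mathbb F_Q^2\times[|B|]$. Replace each vertex of $B$ by copies indexed by $\mathbb F_Q^2\times[M|A|]$. For an edge $ab$ with number $c$, join the copies $(i_1,i_2,*)$ of $a$ and $(j_1,j_2,*)$ of $b$ whenever $i_2+j_2=i_1j_1+c$.

The resulting graph $G$ is simple, and its sides satisfy $|B'|=M|A'|$. Each edge of $H$ has become a blow-up of the incidence graph of points and non-vertical lines in $\mathbb F_Q^2$. This graph has normalized second singular value $Q^{-1/2}\le1/(4k)$.

**Splittable templates.** The pieces of $H$ lift to small pieces of cost at most $3M|A'|+|B'|\le4n$. The deleted edges fit into two small pieces, of cost at most $2n$. Lemma 12 gives $\operatorname{OPT}\le12$.

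**Arbitrary partitions.** Let $\beta=\operatorname{ib}(f)$. Let $r_A\le2M\operatorname{arf}(f)$ and $r_B\le2\operatorname{arf}(f)$ be the average replication factors on the two sides.

At most $k/(4\beta)$ parts meet more than a $4\beta r_A/k$ fraction of $A'$. These parts hold at most a quarter of the edges. The same is true for $B'$ with $r_B$. Hence some part exceeds neither bound and holds at least a $1/(2k)$ fraction of the edges.

Let $g(a)$ and $h(b)$ be the fractions of the copies of $a$ and $b$ that meet this part. Their means are as required. The singular value bound gives $e(g,h)\ge\frac1{2k}-\frac1{4k}$. ∎

### 5.2 Proof of Theorem 10

Fix $k$. Take a regular graph on $V_0$ from Hypothesis 7, and let $\mathsf T$ be its random-walk operator. In this subsection $o(\cdot)$ refers to $\eta\to0$, with $k$ fixed. Put
$$P=\lceil\ln^2k\rceil,\quad\rho=P^{-1/2},\quad M=\lceil P\ln k\rceil,\quad R=\lceil P\ln k/\delta\rceil,\quad R'=\lfloor R/k^2\rfloor .$$

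**Construction.** A *basic pair* consists of
$$a=(v,x)\in V_0\times[k],\qquad b=(v',x',\zeta)\in V_0\times[k]\times[P].$$
Choose $a$ and $\zeta$ uniformly. If $\zeta=1$, let $v'$ be a random neighbour of $v$, and set $x'=x$. Otherwise choose $(v',x')$ uniformly and independently. We call $x$ and $x'$ *names*.

The sides $A,B$ consist of the $(R+R')$-tuples of elements of the two types. To generate an edge, fill the first $R$ positions with independent basic pairs. Fill the last $R'$ positions uniformly and independently on the two sides. Then permute the two tuples independently at random. This defines a template of polynomial size.

**The YES case.** Let $S$ be the non-expanding set. Call an entry *marked* if its first component lies in $S$. A *candidate* is a marked entry of a $B$-vertex with $\zeta=1$.

Delete an edge if its $B$-endpoint has no candidate, or has a candidate that did not come from a basic pair with two marked entries. For $\eta\le k^{-2}$ and large $k$, the deleted fraction is at most
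$$e^{-R\delta/P}+(R'+\eta R)\delta/P\le2/k .$$

Assign every other edge to the piece given by the name of the first candidate of its $B$-endpoint. That name is uniform, so each piece has at most a $1/k$ fraction of the edges. A vertex of $A$ meets only pieces named by its marked entries. On average there are $(R+R')\delta\le3M$ of these. Thus the template is splittable.

**The NO case.** We first show that sparse functions have negligible correlation.

**Lemma 15.** For every constant $C$, each set $S$ of density at most $C\delta$ satisfies $\|\mathsf T1_S\|_2^2=o(\delta)$.

*Proof.* If $S\cup S'$ has density at most $\delta$, then $\langle1_{S'},\mathsf T1_S\rangle\le\eta\delta$. Cutting the sets into boundedly many chunks gives the bound $O(\eta\delta)$ whenever both have density $O(\delta)$.

Apply this to $S'=\{\mathsf T1_S>\tau\}$, which has density at most $C\delta/\tau$. We obtain $\|\mathsf T1_S\|_2^2\le\tau C\delta+O_{C,\tau}(\eta\delta)$ for every $\tau>0$. ∎

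Put $\sigma=1+3\rho\le2$.

**Lemma 16.** Let $g,h$ be functions of the two entries of a basic pair, with values in $[1/k,1]$ and variances at most $k^2\delta$. Then
$$\mathbb E\,g(a)h(b)\le\|g\|_\sigma\|h\|_\sigma+o(\delta).$$

*Proof.* Write $g=\mu_g+g_1+g_2$, where $g_1$ equals $g-\mu_g$ wherever $|g-\mu_g|\le\mu_g/2$ and is zero elsewhere. Split $h$ in the same way.

The functions $g_2,h_2$ are bounded by $1$. Their supports project to sets $S\subset V_0$ of density $O_k(\delta)$. For the corresponding $S$, the conditional expectation of $|g_2|$ or $|h_2|$ given the other entry is at most $\mathsf T1_S+\mu_{1_S}$. By Lemma 15 it has norm $o(\sqrt\delta)$. Hence covariances involving $g_2$ or $h_2$ are $o(\delta)$.

The two entries are independent unless $\zeta=1$, which has probability $\rho^2$. Cauchy–Schwarz therefore gives
$$\mathbb E\,gh\le\mu_g\mu_h+\rho\|g_1\|_2\|h_1\|_2+o(\delta).$$

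For $z\ge0$ we have $z^\sigma\ge1+\sigma(z-1)$. On $[\frac12,\frac32]$ one may add $\sigma\rho(z-1)^2$ to the right side. Taking $z=g/\mu_g$ yields
$$\|g\|_\sigma\ge\mu_g\big(1+\tfrac\rho2\|g_1/\mu_g\|_2^2\big).$$
Multiply this by the same inequality for $h$, and apply the AM–GM inequality. ∎

Now take $g,h$ on $A,B$. Replace them by $\max(g,1/k)$ and $\max(h,1/k)$, which raises each mean by at most $1/k$. Then symmetrize them, which does not change $e(g,h)$. Let $\bar g,\bar h$ be their averages over the last $R'$ positions.

Fix all arguments of $\bar g$ but one. The variance in that argument is at most $1/(R'+1)\le k^2\delta$. Indeed, $g$ is symmetric in this argument and the last $R'$ arguments. Its $R'+1$ centered one-variable projections are orthogonal and have equal norms.

Define $g^{(j)}(a_1,\dots,a_j)=\|\bar g(a_1,\dots,a_j,\cdot)\|_\sigma$, and define $h^{(j)}$ similarly. By the triangle inequality and $\sigma\le2$, they also have variance at most $k^2\delta$ in their last argument. Lemma 16 gives
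$$\mathbb E\,g^{(j)}h^{(j)}\le\mathbb E\,g^{(j-1)}h^{(j-1)}+o(\delta).$$
Since $R\delta=O_k(1)$, summing over $j\le R$ gives
$$e(g,h)\le(\mu_g\mu_h)^{1/\sigma}+o(1)\le e^6\mu_g\mu_h+o(1).$$
The last step uses $\mu_g,\mu_h\ge1/k$ and $\rho\le1/\ln k$. Choosing $\eta$ small enough finishes the proof. ∎

## 6 Construction of mixing hypergraphs

This section proves Theorem 11. Graphs play no role in it, and we reuse some letters.

Let $\mathbb F$ be a field of characteristic $p$ whose order $q$ is a large square. We write $\lambda$ for any quantity that is $O(q^{-1/2})$, with an absolute constant. The notation $o(1)$ refers to $q\to\infty$ with $p$ fixed, and is uniform in all dimensions.

### 6.1 Spread directions

A random vector $\omega$ in an $\mathbb F$-space $U$ is *spread* if:

- its law is invariant under multiplication by nonzero scalars;
- every nonzero linear form vanishes on it with probability at most $\lambda$.

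Consider the operators $h\mapsto\mathbb E\,h(u+\omega)$ and $\mathsf Ah(u)=\mathbb E\,h(u+\theta\omega)$, where $\theta\in\mathbb F$ is uniform. Both are diagonal in the basis of characters. Their nontrivial eigenvalues are at most $\lambda$ in absolute value.

A function from $U$ to an $\mathbb F$-space has *degree at most $r$ along $\omega$* if it is a polynomial of degree at most $r$ on every line whose direction is a possible value of $\omega$.

**Lemma 17.** A nonzero function of degree $O(1)$ along a spread vector vanishes on at most a $\lambda$ fraction of $U$.

*Proof.* Let its support $S$ have density $\mu$. Then
$$(1-O(1/q))\mu\le\langle1_S,\mathsf A1_S\rangle\le\mu^2+\lambda\mu .\qquad∎$$

**Lemma 18.** Let $\omega$ be spread, let $q$ be large, and let $\mu\le10^{-5}$. Suppose that, in each possible direction, $F$ has degree at most $4$ on all but a $\mu$ fraction of the lines. Then $F$ can be changed on at most a $22\mu$ fraction of $U$ to have degree at most $4$ along $\omega$.

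*Proof.* Given a direction $\omega$ and distinct $\theta_0,\dots,\theta_4$, let $IF(u)$ be the value at $u$ obtained by interpolation from the points $u+\theta_i\omega$. These operators commute. Let $e_I$ be the indicator of $F\ne IF$. We use only that every $e_I$ has mean at most $\mu$.

Choose $I,I'$ independently at random, and put $\bar e=\mathbb E_Ie_I$. Comparing both $IF(u)$ and $I'F(u)$ with $II'F(u)$ shows that they differ with probability at most $10\,\mathsf A\bar e(u)$. Hence the most likely value $F'(u)$ of $I'F(u)$ satisfies
$$\mathbb P_{I'}[F'(u)\ne I'F(u)]\le10\,\mathsf A\bar e(u).$$
In particular, $F'$ and $F$ differ on at most an $11\mu$ fraction of the points.

Fix $I$ and $u$. Suppose that some $I'$ has two properties:

- $F'=I'F$ at $u$ and at the five points read by $I$;
- $F=IF$ at the five points read by $I'$.

Then $F'(u)=I'IF(u)=II'F(u)=IF'(u)$. Consequently, $F'(u)\ne IF'(u)$ implies
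$$1\le10\sum_{u'}\mathsf A\bar e(u')+5\,\mathsf Ae_I(u),$$
where $u'$ ranges over the six points in the first property.

Each of these $\mathsf A$-averages has squared norm at most $\mu^2+\lambda^2\mu$. So $F'\ne IF'$ on a set of density at most $65^2(\mu^2+\lambda^2\mu)\le\mu/2$. Iterating, we reach a function fixed by every $I$, and the changes sum to at most $22\mu$. ∎

**Lemma 19.** Let $\omega$ be spread. Independently choose uniform $u\in U$ and $\nu\in\mathbb F\setminus\mathbb F_p$, and put $u_s=u+\omega/(s-\nu)$. For distinct $s_1,\dots,s_t\in\mathbb F_p$ and functions with $|h_i|\le1$,
$$\mathbb E\prod_ih_i(u_{s_i})=\prod_i\mu_{h_i}+o(1).$$

*Proof.* Multiplying $\omega$ by a uniform scalar changes its law by at most $1/q$. The average of $h_i$ over the line $u+\mathbb F\omega$ has variance at most $\lambda$. It therefore suffices to treat $U=\mathbb F$ with uniform $\omega$. Put $\theta_i=1/(s_i-\nu)$.

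We use Gowers norms and two standard consequences of Cauchy–Schwarz [25]:

- For distinct $\theta_i$, the average $\mathbb E_{u,\omega}\prod_i h_i(u+\theta_i\omega)$ is bounded by each $\|h_j\|_{U^{t-1}}$.
- (Box inequality.) Multiply a function of $a_1,\dots,a_r$ by $1$-bounded factors, each omitting some variable. The mean of the product is bounded by the box norm of the function.

We prove the estimate by induction on $j$, under the assumption that $h_{j+1},\dots,h_t$ are additive characters. For $j=0$ it holds because a nontrivial linear combination of the $\theta_i$ vanishes for fewer than $t$ values of $\nu$.

For the inductive step, put $\zeta=(\omega,\nu)$ and
$$F_\zeta(x)=\prod_{i\ne j}h_i\big(x+(\theta_i-\theta_j)\omega\big),\qquad F=\mathbb E_\zeta F_\zeta .$$
By multilinearity, it suffices to show $\|F\|_2=o(1)$ when some $h_i$ with $i\ne j$ has mean zero. The first fact above gives $\|F\|_2^2\le\|F\|_{U^{t-1}}$. By induction all Fourier coefficients of $F$ are $o(1)$, so $\|F\|_{U^2}=o(1)$.

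It remains to show that, for $r\ge1$, the bound $\|F\|_{U^{r+2}}=\Omega(1)$ implies $\|F\|_{U^{r+1}}=\Omega(1)$.

Write $\Delta_a$ for the iterated multiplicative derivative, and fix a nontrivial character $\chi$. The assumption gives a set $D\subset\mathbb F^r$ of density $\Omega(1)$ and frequencies $\xi(a)$ with
$$\big|\mathbb E_x\Delta_aF(x)\chi(\xi(a)x)\big|=\Omega(1)\qquad(a\in D).$$
Multiply by a phase that removes the absolute value, and average over $a\in D$. In $\Delta_aF(x)$, only the factor $F(x+a_1+\dots+a_r)$ involves all the $a_i$. Expand this factor as an average over $\zeta$, and apply the box inequality for each $x,\zeta$.

We obtain an $\Omega(1)$ fraction of pairs $a^0,a^1$, with $a^0\in D$, for which
$$\Big|\mathbb E_{x,\zeta}\,\chi\Big(x\sum_\sigma(-1)^{|\sigma|}\xi(a^\sigma)\Big)\prod_\sigma\mathcal C^{|\sigma|}F_\zeta\Big(x+\sum_ia_i^{\sigma_i}\Big)\Big|=\Omega(1).$$
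Here $\sigma$ ranges over $\{0,1\}^r$, $a^\sigma=(a_i^{\sigma_i})_i$, and $\mathcal C$ is complex conjugation.

This is an average of the original form, with constant multiples of characters in positions $j,\dots,t$. By induction, the alternating sum of frequencies must vanish.

Fix a suitable $a^1$. On a subset of $D$ of density $\Omega(1)$, we now have $\xi(a)=\sum_i\xi_i(a)$, where $\xi_i$ does not depend on $a_i$. Hence
$$\Omega(1)=\mathbb E_a\Big|\mathbb E_x\Delta_aF(x)\chi\Big(x\sum_i\xi_i(a)\Big)\Big|^2=\mathbb E_{x,a,a'}\Delta_{a,a'}F(x)\chi\Big(a'\sum_i\xi_i(a)\Big).$$
The box inequality in $a_1,\dots,a_r,a'$ bounds the right side by $\|F\|_{U^{r+1}}$. ∎

### 6.2 Rank gap and minors

**Lemma 20 ([15]).** For every fixed $R$, a 3SAT formula can be transformed in polynomial time into a subspace $Z\subset\mathbb F_p^{N\times N}$ with the following properties. If the formula is satisfiable, $Z$ contains a matrix of rank one. Otherwise, every nonzero matrix in $Z$ has rank greater than $R$.

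*Proof.* We include the argument for completeness. Let $\mathcal P_i$ be the space of functions of degree at most $i$ from Boolean assignments to $\mathbb F_p$. Consider functionals $y$ on $\mathcal P_{8R}$ that vanish on $C\cdot\mathcal P_{8R-3}$ for every indicator $C$ of violating a clause. Let $Z$ consist of the bilinear forms $y(gg')$ on $\mathcal P_{4R}$. Evaluation at a satisfying assignment has rank one.

Suppose that $y\ne0$ gives rank at most $R$. Take a monomial of least degree $j$ on which $y$ is nonzero. Its factorizations into halves give a nonsingular diagonal submatrix of order $\binom j{\lfloor j/2\rfloor}$. Hence $j\le R$, and the form is nonzero on $\mathcal P_R$.

The form therefore has the same positive rank on $\mathcal P_i$ and $\mathcal P_{i+3}$ for some $i\le4R-3$. Let $W$ be the quotient of $\mathcal P_{i+3}$ by its radical. It is spanned by $\mathcal P_i$.

If $g\in\mathcal P_{i+2}$ is zero in $W$ and $x$ is a variable, then $xg$ pairs trivially with $\mathcal P_i$, so it is zero too. Thus multiplication by the variables defines commuting idempotents on $W$, and every $C$ acts as zero. A common eigenvector gives a satisfying assignment. ∎

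**Lemma 21.** For fixed $q$ and any $d$, one can construct in time polynomial in $d$ a list $\mathcal B$ of $O(d)$ rank-one $d\times d$ matrices over $\mathbb F$ such that:

- $\mathcal B$ contains the diagonal matrix units $e_1,\dots,e_d$;
- every form of degree at most $4$ vanishes either on all of $\mathcal B$ or on at most a $\lambda$ fraction of it.

*Proof.* For every power $g$ of $\sqrt q$, the Garcia–Stichtenoth tower [20] contains a curve of genus at most $g$ with a rational point $P_\infty$ and at least $(\sqrt q-1)g$ other rational points. Evaluations of a basis of $L(2gP_\infty)$ at these points are computable in polynomial time [21]. Take the least $g\ge d$, and use exactly $(\sqrt q-1)g$ points.

By Riemann–Roch, $L(2gP_\infty)$ has a $d$-dimensional subspace containing the constants. Choose a basis $g_i$ of it and points $P_j$ with $g_i(P_j)=\delta_{ij}$. Let $\mathcal B$ consist of the matrices $(g_i(P)g_j(P))_{ij}$.

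A form of degree at most $4$ becomes a function in $L(16gP_\infty)$. If nonzero, this function has at most $16g$ zeros. ∎

Choose an even $d=O(\log N)$ with $\binom d{d/2}\ge N^2$. Put $V=\operatorname{span}\mathcal B$, so that $|V|$ is polynomial in $N$. For uniform $b\in\mathcal B$ and $\theta\in\mathbb F^r$, the vector $\theta b=(\theta_1b,\dots,\theta_rb)$ is spread in $V^r$. This remains true if $b$ is drawn from any half of $\mathcal B$.

Let $\phi_1,\phi_2,\dots$ be the principal minors of order $d/2$, and let $\phi_a^*$ be the minor complementary to $\phi_a$. A minor has degree at most $r$ along a matrix of rank $r$.

Restriction to diagonal matrices shows that the $\phi_a$ are linearly independent functions on $V$. It also shows that
$$\partial_1\cdots\partial_d(\phi_a^*\phi_{a'})=\delta_{aa'},\tag{2}$$
where $\partial_j$ is the derivative along $e_j$. Indeed, the left side is constant, because $\phi_a^*\phi_{a'}$ is homogeneous of degree $d$.

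### 6.3 The base test

Let $\mathcal R=\mathbb F\otimes_{\mathbb F_p}\mathbb F$, with $\mathbb F$ acting through the first factor. An element of $\mathcal R$ is a matrix over $\mathbb F_p$, so it has a rank.

Put $Y=V^3\times V^2$, with points $y=(v,w)$. For a basis $(z^a)$ of $Z$, define
$$\psi_a(w)=\sum_{i,j\le N}z^a_{ij}\,\phi_i(w_1)\otimes\phi_j(w_2).$$
Sums over $a$ range over this basis.

**Equations.** We use six tables $P,Q,B,G_1,G_2,G_3:Y\to\mathcal R$. They form three *chains* $(G,i,H,H')$:

| $G$ | $i$ | $H$ | $H'$ |
|---|---|---|---|
| $G_1$ | $1$ | $P\sum_a\phi_a^*(v_1)\phi_a(v_2)$ | $Q$ |
| $G_2$ | $2$ | $Q\sum_a\phi_a^*(v_2)\phi_a(v_1)$ | $P$ |
| $G_3$ | $1$ | $P\sum_a\phi_a^*(v_1)\psi_a(w)$ | $B$ |

Write $\partial^i_j$ for $\partial_j$ applied in the block $v_i$. Each chain must satisfy
$$\partial^3_1G=H,\quad \partial^3_{j+1}G=\partial^i_j\partial^3_jG\ \ (j<d),\quad H'=\partial^i_d\partial^3_dG,\quad G=\sum_j(v_3)_{jj}\,\partial^3_jG.\tag{3}$$
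By (2), every coefficient vector $c$ over $\mathbb F$ gives an *honest solution*:
$$P=\sum_a c_a\phi_a(v_1),\quad Q=\sum_a c_a\phi_a(v_2),\quad B=\sum_a c_a\psi_a(w),\quad G=\sum_j(v_3)_{jj}\,\partial^i_{j-1}\cdots\partial^i_1H .$$

**Stars.** A *star* is a list $J=(J_b)_{b\in\mathcal B}$ of polynomials in $\theta\in\mathbb F^3$, of total degree at most $4$ and with coefficients in $\mathcal R^6$. We require that:

- the coefficient of each monomial of degree $j$ is a form of degree $j$ in $b$;
- the $P$-component involves only $\theta_1$, and the $Q$-component only $\theta_2$.

Stars form a space $\Sigma$ of dimension $O(d)$. The *center* $J^\circ=J_b(0)$ does not depend on $b$. By Lemma 21, a star is linearly determined by any half of its entries.

Interpret $\partial^i_j$ as the coefficient of $\theta_i$ in $J_{e_j}$, and $\partial^i_j\partial^3_j$ as the coefficient of $\theta_i\theta_3$. At a point $y$, the equations (3) then become linear conditions on a star. If they hold, the star is *valid at $y$*.

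An honest solution $F$ gives valid stars $J(v,w)_b(\theta)=F(v+\theta b,w)$.

The *score* of a nonzero star is $p^{-r}$, where $r$ is the rank of the $B$-component of its center. The zero star has score $0$.

**Cells.** For $b\in\mathcal B$ there are two types of *cells* with direction $b$. A star at a point of a cell has a *view* of that cell:

- for $\{(v+\theta b,w):\theta\in\mathbb F^3\}$, the view is the function $v+\theta b\mapsto J_b(\theta)$;
- for $\{(v,w+\theta b):\theta\in\mathbb F^2\}$, the view is the $Q$-component of $J^\circ$.

Honest stars in the same cell have the same view.

A *strategy* assigns stars to points and answers to cells. The *base test* picks a uniform type, direction and cell, and then a uniform point of that cell. It accepts if the star is valid and its view equals the answer of the cell.

**Lemma 22.** Let $\eta>0$, and let $R$ and $q$ be large enough. There is $\varepsilon_0>0$, independent of the formula, with the following property. If the formula is unsatisfiable, every strategy accepted with probability at least $1-\varepsilon_0$ has mean score at most $\eta/4$.

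*Proof.* In this proof $q$ is fixed, and "almost all" means all but a fraction tending to zero with $\varepsilon_0$. Call a cell *correct* if all its points pass the test. For almost all $w$, almost all cells of the first type in $V^3\times\{w\}$ are correct. Fix such a $w$ for Steps 1–3.

**Step 1: the stars have low degree.** For almost all cells $C$, more than half of the $b'\in\mathcal B$ have two properties:

- all cells of direction $b'$ meeting $C$ are correct;
- all translates $C+\theta'b'$ are correct.

For these $b'$, the function $v\mapsto J(v)_{b'}(\theta')=J^\circ(v+\theta'b')$ has degree at most $4$ on $C$. These entries determine the star linearly, so $J$ has degree at most $4$ on $C$.

**Step 2: correction.** There is a set $\mathcal B'$, containing more than half of $\mathcal B$, such that in each of its directions almost all cells are correct and have the property of Step 1.

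Apply Lemma 18 with $\omega=\theta b$, $b\in\mathcal B'$. It gives $\tilde J$ of degree at most $4$ along $\omega$, equal to $J$ at almost all points. Put $F=\tilde J^\circ$.

The validity equations for $\tilde J$ have degree at most $6$ along $\omega$. So do the equations
$$\tilde J(v)_b(\theta)=F(v+\theta b)\qquad(b\in\mathcal B',\ \theta\in\mathbb F^3).\tag{4}$$
Each of these equations holds at almost all $v$, and hence everywhere by Lemma 17. Since $\mathcal B'$ spans $V$, the components $P$ and $Q$ of $F$ depend only on $v_1$ and $v_2$, respectively.

**Step 3: solving the equations.** Let $D^i_b$ be a fixed combination of shifts by multiples of $b$ in block $i$ that extracts the linear coefficient of a polynomial of degree at most $4$. Choose a basis of $V$ in $\mathcal B'$. Extend $b\mapsto D^i_b$ linearly from this basis, and call the result $\tilde\partial^i_b$. All these operators commute.

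The coefficient of $\theta_i$ in $\tilde J(v)_b$ is linear in $b$. By (4), it equals $D^i_bF(v)$ on $\mathcal B'$. Therefore it equals $\tilde\partial^i_bF(v)$ on all of $\mathcal B$.

For $b\in\mathcal B'$, the coefficient of $\theta_i\theta_3$ is consequently $D^i_bD^3_bF=\tilde\partial^i_b\tilde\partial^3_bF$. Both the coefficient and the last expression are quadratic forms in $b$. By Lemma 21 they agree on all of $\mathcal B$.

Thus (3) holds with $\tilde\partial^i_{e_j}$ in place of $\partial^i_j$. In each chain, $H'=\tilde\partial^i_{e_d}\cdots\tilde\partial^i_{e_1}H$, and $H=0$ implies $G=0$. The first and third chains give
$$Q=\sum_ac_a\phi_a(v_2),\qquad B=\sum_ac_a\psi_a(w),\qquad\text{where }c_a=\tilde\partial^1_{e_d}\cdots\tilde\partial^1_{e_1}(\phi_a^*P).$$
Since $Q$ does not depend on $v_1$, the $c_a\in\mathcal R$ are constants. If $c=0$, then $Q=B=0$, and the second chain gives $P=0$. In that case all tables vanish, and $\tilde J=0$.

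**Step 4: removing the dependence on $w$.** We have found a vector $c(w)$ for almost all $w$. Cells of the second type and Lemma 17 show that $c(w)=c(w+\theta b)$ for almost all $(w,\theta,b)$. Since $\theta b$ is spread, a single vector $c$ serves almost all $w$. If $c=0$, almost all stars vanish and we are done.

**Step 5: the rank.** Suppose $c\ne0$, and put $z=\sum_a c_az^a$. Define an $\mathbb F_p$-bilinear form on $\mathbb F^N$ by
$$[g,g']=(\operatorname{Tr}\otimes\operatorname{Tr})\sum_{i,j}z_{ij}(g_i\otimes g'_j).$$
Its restriction to $\beta_1\mathbb F_p^N\times\beta_2\mathbb F_p^N$ is a matrix in $Z$, which is nonzero for suitable $\beta_1,\beta_2\in\mathbb F$. So the form has rank greater than $R$.

Write $e_p(x)=e^{2\pi ix/p}$ and $\phi=(\phi_1,\dots,\phi_N)$. For uniform $\beta_1,\beta_2$,
$$\mathbb E_w\,p^{-\operatorname{rank}B(w)}=\mathbb E\,e_p\big([\beta_1\phi(w_1),\beta_2\phi(w_2)]\big).$$
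By Lemma 17, all nontrivial Fourier coefficients of the law of $\beta_i\phi(w_i)$ are at most $\lambda$. Hence the right side is at most $\lambda$ plus the probability that $\beta_2\phi(w_2)$ lies in the kernel of the form. This is at most $p^{-R}+2\lambda\le\eta/8$. ∎

### 6.4 The hypergraph

Let $T=T_1T_2$ be a constant, to be chosen later. A *location* is
$$u=(y_j,y_j')_{0\le j\le T}\in U=(Y^2)^{T+1}.$$
A *label* is an element of $\Lambda=\Sigma^I$, where $I=\{0,\dots,T\}\times\mathbb F$. An honest solution gives the labels $L(u)_{j,\sigma}=J(y_j+\sigma y'_j)$.

Let $\Gamma$ be generated by the permutations of the coordinates $j$ and the shifts $y_j\mapsto y_j+\tau y_j'$. It acts linearly on $U$ and transitively on $I$, and it permutes the entries of labels accordingly. Honest labelings are equivariant.

The vertex set is $X=U\times\Lambda^*$, where $\Lambda^*$ is the dual over $\mathbb F_p$. A tuple $(x_s)_{s\in\mathbb F_p}$ is generated as follows.

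1. For each $j\ge1$, choose a cell type and a direction, and then a uniform vector $\omega_j$ parallel to such cells. Put $\omega_0=0$. For each $j\ge0$, choose an independent $\omega_j'=\theta b\in V^5$. Put $\omega=(\omega_j,\omega'_j)_j$.
2. Choose uniform $u\in U$ and $\nu\in\mathbb F\setminus\mathbb F_p$, and put $u_s=u+\omega/(s-\nu)$. For each $j\ge1$, the $y_j$-components of all the $u_s$ lie in one cell $C_j$.
3. Choose a uniform $\mathbb F_p$-linear functional $\beta$ on $\mathbb F$. Let $\Lambda_s$ be the space of labels satisfying two conditions:
   - for $j\ge1$, the entry $(j,0)$ is valid at the corresponding point of $u_s$;
   - the $B$-component of the center of the entry $(0,0)$ is annihilated by $\mathrm{id}\otimes\beta$.
4. Let $\operatorname{view}_s:\Lambda\to\Pi$ list the views of the cells $C_j$ from the entries $(j,0)$. Let $M_s$ be multiplication by $(s-\nu)^7\otimes(s-\nu)^2$.
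5. Choose uniform polynomials $A,A'$, of degrees at most $10$ and $19$, with coefficients in $\Lambda^*$ and $\Pi^*$. Choose independent uniform $A''_s\in\Lambda_s^\perp$. Put
$$\ell_s=A(s)\circ M_s+A'(s)\circ\operatorname{view}_s+A_s'' .$$
6. Output $x_s=\pi_s(u_s,\ell_s)$, with independent uniform $\pi_s\in\Gamma$.

Each $x_s$ is uniform, because $M_s$ is invertible. All the spaces have size polynomial in $N$. Thus this distribution can be written as a list in polynomial time.

For uniform $\pi\in\Gamma$, **the vector $\pi\omega$ is spread**. Indeed, a coordinate of $\pi\omega$ has the form $(\omega_j+\tau\omega'_j,\omega'_j)$. A nonzero form $(\xi,\xi')$ on this coordinate acts on $\omega_j'$ as $\tau\xi+\xi'$. This form is zero for at most one $\tau$.

**Satisfiable formulas.** Take a rank-one matrix in $Z$. Let $L$ be its honest labeling, fix $\zeta\in\mathbb F\setminus\mathbb F_p$, and put
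$$S=\{(u,\ell):\ell(L(u))=\ell(\zeta L(u))=0\}.$$
This set is $\Gamma$-invariant. By Lemma 17, its density is at most $p^{-2}+\lambda\le2p^{-2}$.

The honest table $B$ has rank at most one everywhere, and the point $y_0$ is the same for all $s$. So with probability at least $1/p$, both $L(u_s)$ and $\zeta L(u_s)$ lie in $\Lambda_s$ for every $s$. Their views do not depend on $s$.

Along $u+\theta\omega$, every block of $y_j+\sigma y_j'$ moves in a direction of rank at most $2$. Hence each table has degree at most $7$ in $\theta\otimes1$ and at most $2$ in $1\otimes\theta$. The same holds for stars, whose coefficients are combinations of translates of the tables. Therefore $M_sL(u_s)$ is a polynomial in $s$ of degree at most $9$.

On the event above, $\ell_s(L(u_s))$ and $\ell_s(\zeta L(u_s))$ are polynomials in $s$ of degree at most $19=t-2$. They depend linearly on $(A,A')$, so both vanish with probability at least $p^{-2(t-1)}$. Thus $S$ contains at least a $p^{-(2t-1)}$ fraction of the tuples.

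### 6.5 Soundness

We use the parallel repetition theorem in the following form.

**Theorem 23 (Dinur and Steurer [19]).** Consider a two-player game in which each answer of Bob is compatible with at most one answer of Alice. If its value is at most $1-\gamma$, then its $r$-fold repetition has value at most $(1-\gamma^2/16)^r$.

Let the formula be unsatisfiable. Fix distinct $s_1,\dots,s_t$ and functions $g_i:X\to[0,1]$. Because of the last step of the construction, we may assume that the $g_i$ are $\Gamma$-invariant. Expand
$$g_i(u,\ell)=\sum_L\hat g_i(u,L)e_p(\ell(L)),\qquad \sum_L|\hat g_i(u,L)|^2\le1,$$
and put $\kappa_i=\prod_{j\ne i}(s_i-s_j)^{-1}$.

Average over $A,A',A''$. By duality of Reed–Solomon codes,
$$\mathbb E\prod_ig_i(x_{s_i})=\mathbb E\sum_{(L_i)}\prod_i\hat g_i(u_{s_i},\kappa_iL_i).\tag{5}$$
The sum is over *admissible* tuples, that is, those for which:

- $L_i\in\Lambda_{s_i}$ for every $i$;
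- all the $\operatorname{view}_{s_i}L_i$ are equal;
- the $M_{s_i}L_i$ are the values at $s_i$ of a polynomial of degree at most $9$.

**The zero tuple.** By invariance, we may replace $(u,\omega)$ by $(\pi u,\pi\omega)$. Lemma 19 then shows that the zero tuple contributes $\prod_i\mu_{g_i}+o(1)$.

**Small coefficients.** Put $\tau=\varepsilon/(3t)$ and fix $i$. Split the other twenty positions into two groups of ten. Each group determines an admissible tuple. By Cauchy–Schwarz and Parseval, the terms whose $i$th factor has modulus below $\tau$ contribute at most $\tau$. Over all $i$, this gives at most $\varepsilon/3$.

**Large coefficients.** For each $i$ and $u$, choose $L_i(u)$ uniformly from the at most $\tau^{-2}$ labels with $|\hat g_i(u,\kappa_iL)|\ge\tau$. Use the zero label if there are none. These choices are independent and are equivariant in distribution. Write $L_i=L_i(u_{s_i})$.

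Let $\mathcal W$ be the event that $(L_i)$ is admissible and nonzero. The remaining terms of (5) contribute at most $\tau^{-2t}\,\mathbb P[\mathcal W]$. So Theorem 11 follows from the next lemma.

**Lemma 24.** For every $\eta>0$, the constants $R,q,T_1,T_2$ can be chosen, in this order, so that $\mathbb P[\mathcal W]=O(\eta)$, with an absolute implied constant.

*Proof.* Let $I_i\subset I$ be the support of $L_i$, and let $\delta_i$ be its density. On $\mathcal W$, every index in $\bigcup_iI_i$ belongs to at least $12$ of the $21$ supports.

We use one sampling fact. Apply a random element of $\Gamma$ to a fixed real function on $I$. Its values at indices in distinct coordinates then have nonpositive covariance, as in sampling without replacement.

We bound the probability of $\mathcal W$ together with each of four cases. The cases cover all outcomes.

**Case 1: all $\delta_i\le\eta$.** Since $\binom{12}2>\frac14\binom{21}2$, some pair $i\ne i'$ has nonempty supports with
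$$|I_i\cap I_{i'}|\ge\tfrac14\sqrt{|I_i||I_{i'}|}.$$
Let $\Phi_i=1_{I_i}/\sqrt{|I_i|}\in\mathbb R^I$ if $0<\delta_i\le\eta$, and let $\Phi_i=0$ otherwise. Here we use the ordinary Euclidean inner product.

By transitivity, the mean of $\Phi_i$ is a constant vector, so it has length at most $\sqrt\eta$. The inner product is $\Gamma$-invariant, so we may replace $\omega$ by the spread vector $\pi\omega$. The eigenvalue bound gives $\mathbb E\langle\Phi_i,\Phi_{i'}\rangle\le\eta+\lambda$. By Markov's inequality, this case has probability $O(\eta+\lambda)$.

**Case 2: some $\delta_i>\eta$, and all $\delta_{i'}\le1-\eta$.** Let $\Psi$ be the density of the indices that belong only to $I_i$. Put $\Psi_0=\delta_i\prod_{i'\ne i}(1-\delta_{i'})$. In this case $\Psi=0$ and $\Psi_0\ge\eta^t$.

The quantity $(\Psi-\Psi_0)^2$ is $\Gamma$-invariant. Its three terms are averages of products of $1$-bounded functions of the individual labels. By Lemma 19, applied to $\pi\omega$, its expectation changes by $o(1)$ if the labels are made independent.

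For independent labels, condition on their orbits. Then $\Psi$ has mean $\Psi_0$, and the sampling fact bounds its variance by $1/T$. So this case has probability at most $t\eta^{-2t}(1/T+o(1))$.

**Case 3: some $\delta_i>1-\eta$, and the mean score of the entries of $L_i$ is at most $2\eta$.** Given the orbit of $L_i$, its entry $(0,0)$ is a uniformly chosen entry. The functional $\beta$ is independent of it. A nonzero star passes the $\beta$-condition with probability equal to its score. So this case has probability at most $3t\eta$.

**Case 4: some $L_i$ has mean score above $2\eta$.** Divide the coordinates $1,\dots,T$ into $T_1$ groups of size $T_2$. By the sampling fact and Chebyshev's inequality, outside an event of probability $T_1/(T_2\eta^2)$, the entries $(j,0)$ in every group have mean score at least $\eta$.

Consider a game made of $T_2$ independent base tests. Bob receives the points, and Alice receives the cells. They win if all the tests accept and Bob's stars have mean score at least $\eta$.

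This game has value at most $1-\varepsilon_0\eta/4$. Suppose otherwise, fix a coordinate, and condition on the questions in the other coordinates. With probability at least $1-\eta/4$, the resulting strategy passes the base test with probability at least $1-\varepsilon_0$. By Lemma 22, the expected score in every coordinate is at most $\eta/2$. This contradicts the winning condition.

Now fix $\nu$ and some $i'\ne i$. For each $j\ge1$, the $y_j$-components of $u_{s_i}$ and $u_{s_{i'}}$ are independent uniform points of $C_j$. These data are independent for different $j$. All other components of the two locations are independent of them, and can serve as shared randomness.

This gives a strategy for the $T_1$-fold repeated game. Bob completes his points to $u_{s_i}$ and answers with the entries $(j,0)$ of $L_i$. Alice samples a point in each of her cells, completes these points to $u_{s_{i'}}$, and answers with the views of $L_{i'}$. They win whenever $\mathcal W$ and the score condition hold.

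By Theorem 23, this case has probability at most
$$t\Big(\big(1-\varepsilon_0^2\eta^2/256\big)^{T_1}+\frac{T_1}{T_2\eta^2}\Big).$$

The $o(1)$ terms do not depend on $T$. Choose $R$ and $q$ first, which fixes $\varepsilon_0$. Then choose $T_1$, and finally $T_2$. All four bounds become $O(\eta)$. ∎

## 7 Proofs of main theorems

**Theorem 2.** The number $W=n\cdot\operatorname{OPT}$ is an integer between $n$ and $2m$. Run the hashing algorithm for every such value for which its program is feasible. Apply Lemma 12 to the cheapest result. The bound follows from Theorem 8. ∎

**Theorem 3.** Apply Theorem 9 to the templates of Theorem 10. Splittable templates give $\operatorname{OPT}\le12$. In the other case, $\Theta=\operatorname{arf}(f)\operatorname{ib}(f)\ge1$ satisfies
$$\frac1{4k}\le e^6\cdot\frac{9M\Theta}k\cdot\frac{9\Theta}k+\frac1{8k}.$$
Hence $\Theta=\Omega(\sqrt{k/M})=\Omega(\sqrt k/\log^{3/2}k)$. ∎

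**Theorem 4.** Let $t=21$, and choose a prime $p$ with $k\le p^{2t-1}\le2^{2t}k$. Put
$$\alpha=p^{-(2t-1)},\qquad K=\lceil\alpha^{-1}\ln k\rceil,\qquad M=\lceil K/p^2\rceil .$$
Take a hypergraph $(X,\mathcal E)$ from Theorem 11, with $\varepsilon=p^{-2t}/K$. Repeat its list so that $\alpha|\mathcal E|$ is an integer.

Form the template with $A=X^K$ and $B=\mathcal E^K$. An element of $B$ is a $p$-tuple of elements of $A$, and we join it to its $p$ entries.

*First case.* Fix a sublist $\mathcal E_0$ of density $\alpha$ whose tuples lie inside the planted set $S$. Assign the edges at a $B$-vertex to piece $i$ if its first component in $\mathcal E_0$ has index $i$. Delete them if it has no such component.

The deleted fraction is $(1-\alpha)^K\le1/k$, and every piece has density at most $\alpha\le1/k$. An $A$-vertex meets piece $i$ only if its $i$th component lies in $S$. So it meets at most $2K/p^2\le3M$ pieces on average. The template is splittable, and Theorem 9 gives $\operatorname{OPT}\le12$.

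*Second case.* Replacing one component at a time shows that the product hypergraph is $(t,K\varepsilon)$-mixing. For $g:A\to[0,1]$, let $\Xi$ be the sum of $g$ over the entries of a random tuple.

The quantity $(\Xi-t)_+^t$ is at most the sum of $\prod_i g(x_{s_i})$ over ordered choices of $t$ distinct positions. Its expectation is therefore at most $p^t(\mu_g^t+p^{-2t})$. Hölder's inequality gives
$$e(g,h)\le\frac tp\,\mu_h+\mu_h^{1-1/t}\big(\mu_g+p^{-2}\big).$$

Substitute the functions from Theorem 9. Since $M=O(kp^{-2}\log k)$ and $k^{1/t}\le p^{2-1/t}$, we obtain
$$\frac14\le O\Big(\frac\Theta p+\Theta^2p^{-1/t}\log k\Big).$$
Thus $\Theta=\Omega(k^{1/1722}/\sqrt{\log k})$, which exceeds $k^{1/2000}$ for large $k$. ∎

## 8 Conclusion

### 8.1 Practical insights

The existence of an excellent partition does not ensure that a good one can be found. Under the Small-Set Expansion Hypothesis, there are inputs with constant optimal replication on which efficient algorithms gain only a polylogarithmic factor over the grid. Stronger guarantees for partitioning heuristics must therefore rest on additional properties of their inputs.

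### 8.2 Theoretical insights

Our nearly tight lower bound is conditional, and our unconditional exponent is far from $1/2$. Three questions remain.

- Which logarithmic factor is correct? The extra $\sqrt{\log k}$ in Theorem 3 comes from requiring all but $O(1/k)$ of the $B$-vertices to have a candidate.
- Is approximation within $k^{1/2-\varepsilon}$ NP-hard without Hypothesis 7? We have not optimized the exponent in Theorem 4.
- What is the best approximation factor for the maximum replication factor?
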